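\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Sharp Censorship Rates in On-Chain Auctions]{Sharp Censorship Rates in Every Equilibrium of an On-Chain Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bid in an on-chain auction counts only if a block proposer includes it, and a rival can pay the proposer to leave it out. Fox, Pai and Resnick model this as a game between $n$ honest bidders, who attach tips to their bids, and one bidder who bribes. They construct a symmetric equilibrium when the briber's value is uniform. We bound the outcome of every equilibrium, symmetric or not and pure or mixed, for arbitrary independent values. We assume truthful bidding and a tie-breaking rule, and we show that the rule cannot be dropped.

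We then find the exact rate. Suppose the auction lasts $m=o(n)$ blocks, and the honest and bribing bidders have continuous positive densities $f$ and $f_0$ on $[0,1]$. In every monotone equilibrium an honest bidder wins with probability asymptotic to $c\,\frac{f_0(0)}{f(1)}\frac mn$, where $c\approx0.222$ solves $c(3-\ln c)=1$. This corrects the faster rate claimed earlier for uniform values. We also locate the number of blocks at which the auction recovers: for $\log m=o(\sqrt n)$, honest bidders win with probability tending to one if and only if $m/n\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}
An auction run by a smart contract sees only the bids that reach the chain. A proposer who omits a bid gives up its tip and nothing else, so a rival who replaces the tip can have the bid removed. Honest bidders can respond by tipping more. But a tip that deters the rival protects all the other honest bids as well, and each bidder would like someone else to pay it.

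Fox, Pai and Resnick \cite{FPR} introduced a game that captures this problem. With $n\ge2$ honest bidders, they construct one symmetric equilibrium. Their construction needs the colluding bidder's value to be uniform, and it restricts the honest bidders' distribution so that he censors either all bids or none. They study the limit $n\to\infty$ for uniform values, and suggest that the auction should collapse for other distributions too. This leaves three questions. Does the collapse occur for all distributions and in all equilibria? How fast is it? How many blocks undo it?

We answer the first question with a single inequality. Let $W$ be the event that an honest bidder wins, $v_0$ the colluding bidder's value, $\Delta$ the gap between the two highest honest values, and $m$ the number of blocks. With no reserve price, every equilibrium satisfies
\[
\E[v_0\one_W]\le m\,\E[\Delta\one_W].
\]
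The colluding bidder loses only when censorship would cost him more than it is worth, and honest bidders cannot spend more on tips than they would earn in an uncensored auction. Since $\Delta$ vanishes as $n$ grows, the auction collapses. The argument allows arbitrary independent values, and it allows the colluding bidder to censor any subset of the bids.

For the second question we assume a power tail at the top of the honest distribution, and a positive density at zero for the colluding bidder. All monotone equilibria then share the same leading term for $\P(W)$, which we compute. For uniform values and one block it is $0.222\ldots/n$. The bound of order $n^{-3/2}$ stated in \cite{FPR} is therefore incorrect. We also correct their limit for revenue under a reserve price.

For the third question we show, under the same assumptions on values, that the critical number of blocks is the reciprocal of the typical size of $\Delta$. Far below this number the auction collapses, near it each side wins with probability bounded away from zero, and far above it no bid is censored with probability tending to one. The critical number is of order $n$ when the honest density is positive at the top, but it can be any positive power of $n$.

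These results concern all equilibria, so we also address existence. An equilibrium exists for all parameters when tips are multiples of a smallest unit, and our results cover this case when the unit is small. With real-valued tips we prove existence under a condition that includes the single-block setting of \cite{FPR} and no longer requires a uniform $v_0$. We do not prove existence with real-valued tips in full generality.

\section{Related Literature}
The closest work is \cite{FPR}. The model, the view of tips as a public good, and the first-order condition that reappears in our proof of Proposition \ref{prop:rate} are all due to them. Later work has mostly developed their proposal to use several concurrent proposers. Garimidi, Neu and Resnick \cite{GNR} and Alpos et al.\ \cite{AHNW} design protocols that protect and hide bids. Stouka, Ma and Thiery \cite{SMT} design fee mechanisms that resist bribery, and Saraf et al.\ \cite{SKWE} compute the cost of censorship for exogenous tips. Berger et al.\ \cite{BFMS} study bribery over successive blocks in fraud proofs. We know of no later work that strengthens the many-bidder equilibrium results of \cite{FPR}.

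Several of our arguments have older relatives. Andreoni \cite{And} shows that only the keenest agents contribute to a public good in a large economy, and Mailath and Postlewaite \cite{MP} show that private information can drive provision to zero. Our attention to the lowest type that uses a given tip is in the spirit of the unravelling argument of Milgrom \cite{Mil}. The existence proofs adapt methods of Milgrom and Weber \cite{MW} and Athey \cite{Ath}. Existence is a real concern here because tips are signals, and signalling games with a continuum of signals need not have sequential equilibria \cite{Man}.

\section{Modelling the Auction}
We use the model of \cite{FPR}. One good is sold in a sealed-bid second-price auction with reserve $r\in[0,1)$. Bids are accepted during $m\ge1$ blocks with distinct proposers. The honest bidders are $N=\{1,\dots,n\}$, where $n\ge 2$, and bidder $0$ colludes. Values are private, independent and in $[0,1]$. Bidder $0$'s value has a continuous CDF $F_0$. Unless we say otherwise, the honest values have a common continuous CDF $F$. The admissible tips are either all nonnegative reals, as in \cite{FPR}, or the multiples of some $h>0$ that lie in $[0,1]$.

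The game is as follows.
\begin{enumerate}
\item Each $i\in N$ submits a sealed bid and a public tip $t_i$.
\item Bidder $0$ sees the tips $\mathbf t$ and chooses the set $R\subseteq N$ of bids to leave in. He pays $m\sum_{i\notin R}t_i$ and submits a bid $b_0$. We treat abstaining as a bid of zero.
\item The bidders in $R$ pay their tips, and the auction is run among $R\cup\{0\}$.
\end{enumerate}
Step 2 summarizes the bribery in \cite{FPR}. To exclude a bid, bidder $0$ must compensate each of the $m$ proposers for its tip, and he learns nothing between blocks.

Write $T_R=\sum_{i\in R}t_i$ and $M_R=\max_{i\in R}v_i$, with $M_\emptyset=0$. Abbreviate $T=T_N$, $T_{-i}=T_{N\setminus i}$ and $M_{-i}=M_{N\setminus i}$. Let $v_{(1)}\ge v_{(2)}$ be the two highest honest values, and put
\[
\Delta=v_{(1)}-v_{(2)}=\sum_{i\in N}(v_i-M_{-i})^+,\qquad S(v)=\E(v-M_{-i})^+=\int_0^vF(y)^{n-1}dy .
\]
Let $W$ be the event that an honest bidder wins, and $G$ the event $R=N$. We write $\E[X;A]$ for $\E[X\one_A]$.

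We consider perfect Bayesian equilibria, which may be mixed and asymmetric. As is standard \cite{FT}, bidder $0$'s beliefs are independent across bidders, and his belief about $j$ depends only on $t_j$. Beliefs after an off-path tip are otherwise unrestricted. Requirements on a strategy need only hold for almost every value. Those on bidder $0$ apply at every tip vector unless we say ``on path''.

Let $u_i(v,t)$ be the expected payoff of bidder $i$ when he has value $v$, bids $v$ and tips $t$. Let $U_i(v)=\sup_tu_i(v,t)$. Both are $1$-Lipschitz in $v$, and $U_i(v)\ge u_i(v,0)\ge0$. Let $a_i(t)$ be the least $v\in[0,1]$ with $u_i(v,t)=U_i(v)$, or $1$ if there is none. We call $a_i=a_i(t_i)$ the \emph{floor} of bid $i$. Bidder $0$ can compute it from the tip, and $v_i\ge a_i$ almost surely. Put $\ell(R)=\max_{i\in R}a_i$, with $\ell(\emptyset)=0$.

An \emph{equilibrium} is a perfect Bayesian equilibrium that satisfies the first two conditions below. It is \emph{monotone} if it also satisfies the third.
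\begin{enumerate}[(E1)]
\item Honest bidders bid their values, and $b_0\le v_0$.
\item On path, if $R\ne N$ then $b_0\ge\max\{r,\ell(R)\}$.
\item At each tip vector, the probability that a given bid is left in is nonincreasing in $v_0$.
\end{enumerate}
Condition (E1) only excludes weakly dominated bids. The other two conditions only break ties. If $b_0<\max\{r,\ell(R)\}$, then bidder $0$ is certain to lose, so he would never pay a positive bribe. Thus (E2) just stops him from censoring zero-tip bids when this gains him nothing. Condition (E3) holds whenever he picks the largest optimal $R$; see Appendix \ref{app:grid}. The single-block equilibria with $r=0$ constructed in \cite{FPR} satisfy all three conditions.

Bidding $v_0$ is always optimal for bidder $0$. So, with $P_R=\max\{r,M_R\}$, he chooses $R$ to maximize
\begin{equation}\label{eq:briber}
\E\big[(v_0-P_R)^+\mid \mathbf t,v_0\big]-mT_{N\setminus R}.
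\end{equation}
In particular he never pays more than $v_0$ in bribes. Also, almost surely, he loses only when $v_0\le P_R$.

\section{Results}
\subsection{Arbitrary Distributions}
In Lemma \ref{lem:basic} and Proposition \ref{prop:bound}, the honest values need only be independent. Bidder $0$ may leave a low bid in and censor the higher ones, which can give an honest bidder far more than $\Delta$. The next lemma shows that this windfall cannot finance tips, because the lowest type who uses a tip never receives it.

\begin{lemma}\label{lem:basic}
Let $X=(v_0-r)^+-(v_0-P_R)^+$ and $p_i=\max\{r,b_0,M_{R\setminus i}\}$. In every equilibrium, almost surely,
\begin{enumerate}[(a)]
\item $\E[X\mid\mathbf t,v_0,R]\le mT_R$;
\item $t_i\,\P(i\in R\mid t_i)\le\E\big[\one_G\,(a_i-p_i)^+\mid t_i\big]$ for each $i\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) says that $R$ is at least as good as $\emptyset$ in \eqref{eq:briber}. For (b), note that given $t_i$, the pair $(R,p_i)$ is independent of $v_i$. Hence
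\[
0\le U_i(a_i)=u_i(a_i,t_i)=\E\big[\one_{\{i\in R\}}\big((a_i-p_i)^+-t_i\big)\mid t_i\big].
\]
If $i\in R\ne N$, then (E2) gives $p_i\ge b_0\ge a_i$, so $(a_i-p_i)^+=0$.
\end{proof}

\begin{proposition}\label{prop:bound}
For all $n$, $m$ and $r$, every equilibrium satisfies
\begin{equation}\label{eq:main}
\E[(v_0-r)^+;W]\le m\,\E T_R\le m\,\E[\Delta;W].
\end{equation}
If $r=0$ and $F_0(y)\le Ly$ for all $y\ge0$, then $\P(W)\le 2Lm\,(\E\Delta^2)^{1/2}$.
\end{proposition}

\begin{proof}
We have $X\ge0$, and $X=(v_0-r)^+$ on $W$. So Lemma \ref{lem:basic}(a) gives the first inequality. Summing Lemma \ref{lem:basic}(b) over $i$ and using $a_i\le v_i$ gives $\E T_R\le\E[\sum_i(v_i-p_i)^+;G]$. On $G$ the sum is at most $\Delta$, and it is zero unless an honest bidder wins. This proves \eqref{eq:main}.

For the last claim, take $z>0$ and observe that
\[
z\one_W\le(v_0-m\Delta)\one_W+(z+m\Delta-v_0)^+ .
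\]
By \eqref{eq:main} the first term on the right has nonpositive mean. Since $v_0$ is independent of $\Delta$ and $\E(y-v_0)^+\le Ly^2/2$, we get $z\P(W)\le\frac L2(z+m\|\Delta\|_2)^2$. Take $z=m\|\Delta\|_2$, or let $z\downarrow0$ if this is zero.
\end{proof}

For uniform values this gives $\P(W)\le2\sqrt2\,m/(n+1)$ for every $n$ and $m$. For general distributions it gives the following limit.

\begin{corollary}\label{cor:limit}
Fix $F_0$, $r$ and any $F$ whose support contains $1$. Suppose $m\,\E\Delta\to0$ as $n\to\infty$, which always holds if $m$ is fixed. Along any sequence of equilibria, $\P(W)\to F_0(r)$ and the seller's expected revenue tends to $r+(1-r)F_0(r)$.
\end{corollary}

\begin{proof}
We have $v_{(2)}\to1$ in probability, so $\E\Delta\to0$. If $v_0<r$, nothing is censored by (E2), so an honest bidder wins with probability tending to one and the price tends to $1$. For each $z>0$, \eqref{eq:main} gives $\P(W,\,v_0>r+z)\le m\E\Delta/z\to0$. So on $\{v_0>r\}$ bidder $0$ wins except with vanishing probability. When he wins he pays $r+X$, and $\E X\le m\E\Delta\to0$.
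\end{proof}

With $r=0$, the colluding bidder therefore wins with probability tending to one and revenue tends to zero, as \cite[Section 5.3]{FPR} anticipated. With $r>0$, revenue is claimed in \cite[Section 5.2]{FPR} to approach that of a posted price, which is $r$. The correct limit is larger whenever $F_0(r)>0$, since a colluding bidder who cannot meet the reserve leaves the honest bidders to compete.

\subsection{The Exact Rate}
We now let $n\to\infty$. The number of blocks and the tip unit may depend on $n$.

\begin{assumption}\label{ass:tails}
The reserve is $r=0$. There are constants $\beta,\gamma,\varphi>0$ such that
\[
1-F(1-y)\sim\gamma y^\beta\quad\text{and}\quad F_0(y)\sim\varphi y\qquad\text{as }y\downarrow0,
\]
and $F_0$ is Lipschitz. We have $\log m=o(\sqrt n)$. If tips are discrete, then $h=o(n^{-1/\beta})$.
\end{assumption}

The condition on $F$ holds for every Beta distribution. If $F$ and $F_0$ have continuous positive densities $f$ and $f_0$ on $[0,1]$, then $\beta=1$, $\gamma=f(1)$ and $\varphi=f_0(0)$. Define
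\[
\delta=(\gamma n)^{-1/\beta},\qquad\lambda=m\delta,\qquad s(y)=\int_y^\infty e^{-z^\beta}dz .
\]
Here $\delta$ is the scale of $\Delta$. Let $c_\beta$ be the positive solution of
\begin{equation}\label{eq:constant}
2c=\int_0^\infty(s(y)-c)^+\,\beta y^{\beta-1}dy .
\end{equation}
It exists and is unique, because the right side is continuous and nonincreasing in $c$, and is finite and positive at $c=0$. For $\beta=1$ the equation reads $c(3-\ln c)=1$, so $c_1\approx0.222$.

\begin{proposition}\label{prop:rate}
Suppose Assumption \ref{ass:tails} holds and $\lambda\to0$. Along any sequence of monotone equilibria,
\[
\E T\sim c_\beta\,\delta,\qquad\P(W)\sim\varphi\,c_\beta\,\lambda ,
\]
and the seller's expected revenue is asymptotic to $\P(W)$. If $m\to\infty$, the same holds without monotonicity.
\end{proposition}

For continuous positive densities and $m=o(n)$, this says
\[
\P(W)\sim c_1\,\frac{f_0(0)}{f(1)}\,\frac mn .
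\]
The bound in Proposition \ref{prop:bound} is thus of the right order. The proof shows that every equilibrium is close to an equilibrium of a game with quadratic payoffs. Asymmetry, mixing, partial censorship and off-path beliefs all drop out of the leading term.

The uniform case gives an independent check. In the equilibrium of \cite[Section 5.2]{FPR}, bidders tip when their value exceeds a cutoff $\underline v$, and $\E T=z/(n-1)$ with $z=\underline v^{\,n}$. Their equation for the cutoff can be rearranged as
\[
z\Big(3+\frac4{n-1}+n(1-z^{1/n})\Big)=1 .
\]
Since $n(1-z^{1/n})\le-\ln z$, the root $z$ stays away from zero, and hence $z\to c_1$. This agrees with Proposition \ref{prop:rate}. It contradicts the bound $z\le n^{-1/2}$ stated there, whose proof discards a term of the same order as the one it keeps. Their equilibrium is correct, but $\P(W)$ does not fall faster than $1/n$.

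\subsection{Existence}
Our first existence result removes the uniformity of $v_0$ from \cite[Section 5.3]{FPR}.

\begin{proposition}\label{prop:exist}
Let tips be real, let $r=0$, and suppose $F_0(y)>0$ for all $y>0$. Let $\bar v_0$ be the top of the support of $F_0$. Suppose $mnS(v)\le v$ for all $v\le\bar v_0$. Then there is a monotone equilibrium in which all honest bidders use the same nondecreasing tip function $\tau$, and $\tau\le S$ almost everywhere. Bidder $0$ censors all bids if $v_0>mT$, and none otherwise.
\end{proposition}

For $m=1$, the condition on $S$ follows from the assumption that \cite{FPR} make on $F$. Under Assumption \ref{ass:tails} it also holds for all large $n$ whenever $\bar v_0<1$. With discrete tips no condition is needed.

\begin{proposition}\label{prop:grid}
If the admissible tips are the multiples of $h>0$ in $[0,1]$, a monotone equilibrium exists for all $n$, $m$, $r$, $F$ and $F_0$.
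\end{proposition}

\subsection{The Role of Tie-Breaking}
Condition (E2) cannot be removed. Without it, a colluding bidder who has given up can use free censorship to organize a cartel among the honest bidders.

\begin{proposition}\label{prop:example}
Let tips be real, $m=1$, $r=0$, $F_0$ uniform and $F(v)=1-\sqrt{1-v}$. For all large $n$ there is a perfect Bayesian equilibrium that satisfies (E1) and (E3) and has $\P(W)=5/24$.
\end{proposition}

Under (E2), Proposition \ref{prop:bound} gives $\P(W)=O(n^{-2})$ for the same distributions.

\section{Restoring Censorship Resistance}
It is argued in \cite[Section 6.1]{FPR} that with uniform honest values, protecting the auction requires more blocks than bidders. The next result gives a condition that is both necessary and sufficient, in all equilibria.

\begin{proposition}\label{prop:threshold}
Suppose Assumption \ref{ass:tails} holds, and consider any sequence of equilibria.
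\begin{enumerate}[(a)]
\item If $\lambda\to0$, then $\P(W)\to0$.
\item If $\lambda\to\lambda_\infty\in(0,\infty)$, then $0<\liminf\P(W)\le\limsup\P(W)<1$.
\item If $\lambda\to\infty$, then with probability tending to one no bid is censored, the winner is honest, and the allocation is efficient.
\end{enumerate}
Hence $\P(W)\to0$ if and only if $m/n^{1/\beta}\to0$, and $\P(W)\to1$ if and only if $m/n^{1/\beta}\to\infty$.
\end{proposition}

For example, if $F$ is $\mathrm{Beta}(2,2)$, the threshold is of order $\sqrt n$. For the distribution in Proposition \ref{prop:example} it is of order $n^2$.

\section{Discussion}
A crowded auction is easy to censor because competition removes the rents that pay for protection. The honest bidders together earn about $\Delta$, and $m$ blocks turn this into a censorship cost of about $m\Delta$. The number of bidders matters through its effect on $\Delta$.

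\subsection{Future Directions}
Four questions remain open. The first is existence with real-valued tips when the condition of Proposition \ref{prop:exist} fails. The second is the exact rate when $F_0$ has zero or infinite density at the origin, where we have only the upper bound \eqref{eq:main}. The third is whether $\P(W)$ has a unique limit in case (b) of Proposition \ref{prop:threshold}. The last is whether case (c) holds without the restriction $\log m=o(\sqrt n)$.

\appendix
\section{Omitted Proofs}

\subsection{Estimates under Assumption \ref{ass:tails}}
In this subsection Assumption \ref{ass:tails} holds and $n$ is large. The letters $c,C$ denote positive constants that depend only on $F$ and $F_0$. Error terms are uniform over equilibria and bidders, but may depend on a fixed number $K$. Let $L\ge1$ be a Lipschitz constant for $F_0$. The assumption gives
\[
c\min\{1,y\}\le F_0(y)\le L\min\{1,y\}\quad(y\ge0),\qquad F(1-y)\le e^{-cy^\beta}\quad(0\le y\le1).
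\]
Splitting the bidders into two halves shows that $\P(1-v_{(2)}>y)\le2F(1-y)^{\lfloor n/2\rfloor}$. So $(1-v_{(2)})/\delta$ is bounded in every $L^p$ with $p<\infty$. The same follows for $\Delta/\delta$ and $(1-M_{-i})/\delta$.

Since $n(1-F(1-\delta y))\to y^\beta$, the points $(1-v_i)/\delta$ converge to a Poisson process with mean $y^\beta$ on $[0,y]$. By dominated convergence, $S(1-\delta y)/\delta\to s(y)$ locally uniformly. Call bidder $i$ \emph{$K$-high} if $v_i\ge1-K\delta$, and let $A_K$ be the event that no bidder is $K$-high. Then $\P(A_K)\to e^{-K^\beta}$, and by Cauchy--Schwarz
\begin{equation}\label{eq:low}
\sum_i\E[S(v_i);\ i\text{ not $K$-high}]=\E[\Delta;A_K]\le C\delta\,\P(A_K)^{1/2}.
\end{equation}

Bidder $0$ cannot afford to censor $i$ when $v_0<mt_i$. With Lemma \ref{lem:basic}(b), this gives
\begin{equation}\label{eq:floor}
t_iF_0(mt_i)\le t_i\P(i\in R\mid t_i)\le S(a_i)\le F(a_i)^{n-1}.
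\end{equation}
Call a bid \emph{strong} if $a_i>1/2$, and \emph{weak} otherwise. Let $H$ be the total tip on strong bids. By \eqref{eq:floor}, a weak bid has $t_i\min\{1,t_i\}\le CF(1/2)^{n-1}$. As $\log m=o(n)$, there is a positive number $\eta=O(e^{-cn})$ such that, almost surely,
\begin{equation}\label{eq:weak}
m(T-H)\le\eta .
\end{equation}

Choose $x=x_n$ with $F(x)^{n-1}=\delta^6/(mn)$. Then $(1-x)^\beta=O(\log(mn)/n)=o(n^{-1/2})$, so $(1-x)^2=o(\delta)$. Let $\Pi=\sum_i\E U_i(v_i)$ be the total expected payoff of the honest bidders.

\begin{lemma}\label{lem:outcome}
In every equilibrium the following hold.
\begin{enumerate}[(a)]
\item If $v_0<\min\{1/2,mH\}$, then $G$ and $W$ occur.
\item Outside an event of probability $O(\delta^3)$, $W$ implies $v_0\le mT/x$, and $W\setminus G$ implies $v_0>x$ and $mT\ge x$.
\item $\Pi\le\E[\Delta;G\cap W]-\E T_R+o(\delta)\,\P(mT\ge x)+O(\delta^3)$.
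\end{enumerate}
\end{lemma}

\begin{proof}
(a) Bidder $0$ cannot afford to censor all strong bids, so $\ell(R)>1/2>b_0$. He loses, and $R=N$ by (E2).

(b) Since $r=0$, we have $X=\min\{v_0,M_R\}$. Let $B=W\cap\{\ell(R)\le x\}$. By Lemma \ref{lem:basic}(a) and \eqref{eq:floor},
\[
\E[v_0;B]\le m\E[T_R;\ell(R)\le x]\le m\sum_i\E[t_i\one_{\{i\in R\}};a_i\le x]\le mnS(x)\le\delta^6 .
\]
Hence $\P(B)\le F_0(\delta^3)+\delta^3=O(\delta^3)$. If $\ell(R)>x$, Lemma \ref{lem:basic}(a) gives $mT\ge\min\{v_0,x\}\ge xv_0$. If also $R\ne N$, then $v_0\ge b_0>x$ by (E2), and so $mT\ge x$.

(c) Before tips, the honest bidders' surplus is zero off $W$, at most $\Delta$ on $G$, and at most $1$ on $B$. On the rest of $W$ it is at most $1-b_0<1-x$. By the proof of (b) and the independence of $v_0$ and $T$, the rest of $W$ has probability at most $L(1-x)\P(mT\ge x)$.
\end{proof}

Next we bound the payoff from a deviation, whatever bidder $0$ believes about the deviator. Fix $\kappa\in(0,1/8)$ with $F_0(2\kappa)<F_0(1/2)$.

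\begin{lemma}\label{lem:deviation}
Fix $K$. Let $v\ge1-K\delta$, let $t\in(0,K\delta]$ be admissible, and put $Y=t+T_{-i}$. In every equilibrium,
\[
u_i(v,t)\ge\E\big[F_0(mY)\big((v-M_{-i})^+-t\big);\,mY\le\kappa\big]-t\,\P(mY>\kappa)-O(\delta^2).
\]
In a monotone equilibrium, $O(\delta^2)$ can be replaced by $O(e^{-cn})$.
\end{lemma}

\begin{proof}
The deviator's payoff is always at least $-t$, which accounts for the case $mY>\kappa$. So condition on the other tips, with $mY\le\kappa$. Bidder $0$'s beliefs about the others are then their true conditional laws. Let $H'$ be the total tip on the others' strong bids. We split according to $v_0$.

\emph{Case 1: $v_0<m(t+H')$.} Consider a set $R$ with $i\notin R$. If $R$ contains a strong bid, bidder $0$ pays a positive bribe and loses, since $v_0<1/2$. If it contains none, he pays more than $v_0$. Either way his payoff is negative, so $i$ is left in. The deviator earns at least
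\[
(v-\max\{v_0,M_{-i}\})^+-t\ \ge\ (v-M_{-i})^+-t-\one_{\{M_{-i}\le1/2\}} .
\]
By \eqref{eq:weak}, this case has probability within $L\eta$ of $F_0(mY)$. After averaging over the other tips, it contributes at least the main term of the lemma, up to $O(e^{-cn})$.

\emph{Case 2: $m(t+H')\le v_0\le mY+\sqrt\eta$.} This has probability at most $L(\eta+\sqrt\eta)$.

\emph{Case 3: $v_0>mY+\sqrt\eta$.} Write $g(R)$ for the first term of \eqref{eq:briber}, and suppose an optimal $R$ contains $i$. Censoring everything earns $v_0-mY$, so $g(\{i\})\ge g(R)\ge v_0-mY>\sqrt\eta$. The set $R\setminus i$ contains no strong bid, since otherwise $g(R)\le(v_0-1/2)^+<v_0-mY$. So $mT_{R\setminus i}\le\eta$, and comparing $R$ with $\{i\}$ gives $g(R)\ge g(\{i\})-\eta$. Because beliefs are independent, $g(R)\le\P(M_{R\setminus i}<v_0)\,g(\{i\})$. Together these give
\[
\P(M_{R\setminus i}\ge v_0)\le\eta/g(\{i\})\le\sqrt\eta .
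\]
So when he is left in, the deviator expects at least $k(v_0)-\sqrt\eta$, where $k(v_0)=(v-v_0)^+-t$. Let $\pi(v_0)$ be the probability that he is left in. Case 3 contributes at least $\int_J\pi k\,dF_0-\sqrt\eta$, where $J=(mY+\sqrt\eta,1]$.

We have $k\ge-t$, and $k\ge0$ unless $v_0>v-t$. Hence $\int_J\pi k\,dF_0\ge-tL(1-v+t)=-O(\delta^2)$. Now suppose the equilibrium is monotone. Then $\pi$ and $k$ are both nonincreasing, and
\[
\int_Jk\,dF_0\ge(v-\tfrac12)\big(F_0(\tfrac12)-F_0(2\kappa)\big)-t>0 .
\]
Two nonincreasing functions are nonnegatively correlated, so $\int_J\pi k\,dF_0\ge0$.
\end{proof}

\begin{lemma}\label{lem:small}
Suppose $\lambda\to0$. In every equilibrium, $t_i\le C\delta$ almost surely, $\E T_R=O(\lambda\delta)$, and $\E e^{T/\delta}=O(1)$.
\end{lemma}

\begin{proof}
Put $Z=\min\{1,mT\}$. If $v_0\le mT/2$, then bidder $0$ leaves in bids with total tip at least $T/2$. Using this, \eqref{eq:main}, Lemma \ref{lem:outcome}(b) and Cauchy--Schwarz,
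\[
c\,\E[TZ]\le\E T_R\le\E[\Delta;W]\le\E[\Delta F_0(2mT)]+O(\delta^3)\le C\delta\|Z\|_2+O(\delta^3).
\]
Since $Z^2\le mTZ$ and $\delta\le\lambda$, we get $\|Z\|_2^2\le C\lambda\|Z\|_2+O(\lambda^2)$. So $\|Z\|_2=O(\lambda)$, and $\E[TZ]$ and $\E T_R$ are $O(\lambda\delta)$. If $T>\delta$ then $Z\ge\lambda$, so $T\le\delta+TZ/\lambda$. Hence $\E T=O(\delta)$.

Weak bids have $t_i\le\eta$. Suppose bid $i$ is strong. On $G$, Lemma \ref{lem:basic}(a) gives $mT\ge\min\{v_0,1/2\}\ge v_0/2$. With $z=\min\{1,mt_i\}$, Lemma \ref{lem:basic}(b) then gives
\[
c\,t_iz\le t_iF_0(mt_i)\le\E\big[(1-M_{-i})F_0(2m(t_i+T_{-i}))\mid t_i\big]\le C\delta(z+\|Z\|_2).
\]
So $z^2\le C\lambda(z+\lambda)$, which forces $z\le C\lambda<1$. That is, $t_i\le C\delta$. Finally, the tips are independent, so
\[
\E e^{T/\delta}\le\prod_i(1+C\,\E t_i/\delta)\le e^{C\E T/\delta}=O(1).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:rate}}
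\emph{Step 1: linearization.} Write $F_0(y)=y(\varphi+\omega(y))$, where $\omega$ is bounded and $\omega(y)\to0$ as $y\downarrow0$. Suppose $Y\ge0$ and $Y'$ are random variables with $L^4$ norms $O(\delta)$. Then $\omega(mY)\to0$ in $L^2$, so by H\"older's inequality
\begin{equation}\label{eq:linear}
\E[Y'F_0(mY)]=\varphi m\,\E[Y'Y]+o(\lambda\delta).
\end{equation}
By Lemma \ref{lem:small}, $T/\delta$ is bounded in every $L^p$ with $p<\infty$, and $\P(mT>y)=O(e^{-y/\lambda})$ for fixed $y>0$. With \eqref{eq:weak}, it follows that $T/x$ and $\min\{1/(2m),H\}$ both differ from $T$ by $o(\delta)$ in $L^2$. Lemma \ref{lem:outcome}(a) and (b) give
\begin{gather*}
\E F_0(\min\{\tfrac12,mH\})\le\P(W)\le\E F_0(mT/x)+O(\delta^3),\\
\E T_R\ge\E\big[TF_0(\min\{\tfrac12,mH\})\big],\qquad\E[\Delta;W]\le\E[\Delta F_0(mT/x)]+O(\delta^3).
\end{gather*}
Apply \eqref{eq:linear} with $Y'$ equal to $\delta$, $T$ and $\Delta$, and use Lemma \ref{lem:outcome}(c). We obtain
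\begin{align}
\P(W)&=\varphi m\,\E T+o(\lambda),\label{eq:win}\\
\Pi&\le\varphi m\,\E[T(\Delta-T)]+o(\lambda\delta).\label{eq:upper}
\end{align}

\emph{Step 2: a quadratic game.} Put $\mu_i=\E T_{-i}$ and $D_i(v)=\E[T_{-i}(v-M_{-i})^+]$. Define
\[
q_i(v,t)=\E\big[(t+T_{-i})\big((v-M_{-i})^+-t\big)\big]=D_i(v)+t\,(S(v)-\mu_i)-t^2 .
\]
Then $\sum_i\E q_i(v_i,t_i)=\E[T(\Delta-T)]$. Over $t\ge0$, the function $q_i(v,\cdot)$ is maximized at $t_i^*(v)=\frac12(S(v)-\mu_i)^+$, which is the first-order condition of \cite{FPR}. Expanding the square gives
\begin{equation}\label{eq:loss}
q_i(v,t_i^*(v))-q_i(v,t)=(t-t_i^*(v))^2+t\,(\mu_i-S(v))^+ .
\end{equation}

Fix a large $K$. A $K$-high bidder can choose a positive admissible tip within $o(\delta)$ of $t_i^*(v)$, and this changes $q_i$ by $o(\delta^2)$. The error term in Lemma \ref{lem:deviation} is $o(\lambda\delta)$ if the equilibrium is monotone or if $m\to\infty$. The event $mY>\kappa$ in that lemma has probability $O(e^{-c/\lambda})$, so it too contributes only $o(\lambda\delta)$. By \eqref{eq:linear}, therefore,
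\[
U_i(v)\ge\varphi m\,q_i(v,t_i^*(v))-o(\lambda\delta)\qquad\text{for }v\ge1-K\delta .
\]
The expected number of $K$-high bidders is bounded. The other bidders have $U_i\ge0$. Since $q_i(v,t_i^*(v))=D_i(v)+t_i^*(v)^2$, they also satisfy
\[
\sum_i\E[q_i(v_i,t_i^*(v_i));\ i\text{ not $K$-high}]\le\E[T\Delta;A_K]+S(1)\E[\Delta;A_K]\le C\delta^2\P(A_K)^{1/2}.
\]
Hence
\[
\Pi\ge\varphi m\Big(\sum_i\E q_i(v_i,t_i^*(v_i))-C\delta^2\P(A_K)^{1/2}\Big)-o(\lambda\delta).
\]
Compare this with \eqref{eq:upper}, and let $n\to\infty$ and then $K\to\infty$. By \eqref{eq:loss},
\begin{equation}\label{eq:close}
\sum_i\E\Big[(t_i-t_i^*(v_i))^2+t_i\,(\mu_i-S(v_i))^+\Big]=o(\delta^2).
\end{equation}

\emph{Step 3: the constant.} By \eqref{eq:close}, $\E t_i\le\E S(v_i)+o(\delta)=\E\Delta/n+o(\delta)=o(\delta)$. So $\mu_i=\E T+o(\delta)$, uniformly in $i$. Pass to any subsequence along which $\E T/\delta$ converges, say to $\xi$. For fixed $K$, Cauchy--Schwarz and \eqref{eq:close} give $\sum_i\E[|t_i-t_i^*(v_i)|;\ i\text{ is $K$-high}]=o(\delta)$. Therefore
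\begin{equation}\label{eq:hightips}
\frac1\delta\sum_i\E[t_i;\ i\text{ is $K$-high}]\longrightarrow\frac12\int_0^K(s(y)-\xi)^+\beta y^{\beta-1}dy .
\end{equation}
The left side is at most $\E T/\delta$, so $\xi=0$ is impossible. Now choose $K$ with $s(K)<\xi/2$. For large $n$, a bidder who is not $K$-high has $\mu_i-S(v_i)\ge\xi\delta/4$. By \eqref{eq:close}, the expected total tip of these bidders is $o(\delta)$. So the limit in \eqref{eq:hightips} equals $\xi$, which means that $\xi$ solves \eqref{eq:constant}. Thus $\E T\sim c_\beta\delta$, and \eqref{eq:win} gives $\P(W)\sim\varphi c_\beta\lambda$.

\emph{Step 4: revenue.} When bidder $0$ wins he pays $X$. So revenue is at most $\P(W)+m\E T_R=\P(W)+O(\lambda^2)$. On the event of Lemma \ref{lem:outcome}(a), which has probability $\P(W)-o(\lambda)$, the price is at least $v_{(2)}$. So revenue is at least $\P(W)-o(\lambda)-\E[(1-v_{(2)})F_0(mT)]$, and the last term is $O(\lambda\delta)$. \qed

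\subsection{Proof of Proposition \ref{prop:exist}}
Suppose bidder $0$ censors all bids and bids $v_0$ when $v_0>mT$, and otherwise censors nothing and abstains. If the other honest bidders use a tip function $\tau$, then bidder $i$'s payoff is
\[
\tilde u(v,t;\tau)=\E\big[F_0(m(t+T_{-i}))\big((v-M_{-i})^+-t\big)\big].
\]
This is continuous and has increasing differences in $(v,t)$. Tips above $1$ are never better than a zero tip, so we consider $t\in[0,1]$.

For a probability measure $\nu$ on $[0,1]$, let $\tau_\nu$ be its quantile function composed with $F$. Let $V(\nu',\nu)$ be the maximum of $\E\tilde u(v,t;\tau_\nu)$ over all joint laws with $v\sim F$ and $t\sim\nu'$. Then $V$ is concave in $\nu'$. A continuous function with increasing differences has its largest mean under the comonotone coupling \cite{CSS}, so
\[
V(\nu',\nu)=\int\tilde u(v,\tau_{\nu'}(v);\tau_\nu)\,dF(v).
\]
Weak convergence implies almost-everywhere convergence of quantile functions, so $V$ is jointly continuous. Glicksberg's theorem \cite{Gli} says that a closed-graph correspondence with nonempty convex values, from a compact convex subset of a locally convex space to itself, has a fixed point. So some $\nu$ maximizes $V(\cdot,\nu)$. Then $\tau=\tau_\nu$ is a best reply to itself for almost every $v$.

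The quantity $F_0(m(t+T_{-i}))$ is nondecreasing in the other bidders' values, and $(v-M_{-i})^+$ is nonincreasing in them. Those values are independent, so the two quantities are nonpositively correlated (Harris's inequality). For almost every $v$, therefore,
\[
0\le\tilde u(v,\tau(v);\tau)\le\E\big[F_0(m(\tau(v)+T_{-i}))\big]\,(S(v)-\tau(v)).
\]
If $\tau(v)>0$, the expectation is positive. Hence $\tau(v)\le S(v)$.

Give bidder $0$ Bayesian beliefs after on-path tips, and let him believe that any other tip comes from value $1$. Let $R\neq\emptyset$, and let $y$ be the lowest point in the support of $M_R$ under his beliefs. If $y\ge v_0$, then $R$ earns at most $0$. If $y<v_0\le\bar v_0$, then every tip in $R$ is on path and at most $S(y)$. So $mT_R\le mnS(y)\le y$, and $R$ earns at most $v_0-y-mT_{N\setminus R}\le v_0-mT$. No choice earns more than $(v_0-mT)^+$, which is what his strategy earns. The strategy plainly satisfies (E1)--(E3). \qed

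\subsection{Proof of Proposition \ref{prop:grid}}\label{app:grid}
Let $\Phi_j(\cdot\mid t_j)$ be the CDF of bidder $0$'s belief about $j$. Suppose he pays an extra $\varepsilon\ge0$ for each censored bid. His payoff from $R$ is then
\begin{equation}\label{eq:super}
\int_r^{\max\{r,v_0\}}\prod_{j\in R}\Phi_j(y\mid t_j)\,dy-\sum_{j\notin R}(mt_j+\varepsilon).
\end{equation}
The factors lie in $[0,1]$, so \eqref{eq:super} is supermodular in $R$ and has decreasing differences in $(R,v_0)$. By Topkis's theorem \cite{Top}, such a function has a largest maximizer, which shrinks as $v_0$ grows. So some best reply always satisfies (E3).

For $\varepsilon\in(0,1)$, consider a perturbed game. Bidder $0$ always bids $v_0$ and pays the extra cost $\varepsilon$. Each honest bidder is, independently with probability $\varepsilon$, replaced by an automaton that has value $1$ and tips uniformly at random. Strategies are measurable maps from values to lotteries over finitely many actions, with one such map for each tip vector in the case of bidder $0$. Restrict him to strategies that satisfy (E3). In the weak$^*$ topology, all strategy sets are convex, compact and metrizable. Payoffs are affine in a player's own strategy, and they are jointly continuous because values are independent, as in \cite{MW}. By \cite{Gli} there is a Nash equilibrium. Every tip vector has positive probability, and the restriction to (E3) does not bind. So bidder $0$ maximizes \eqref{eq:super} at every tip vector, for almost every $v_0$.

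Let $\varepsilon\to0$ along a sequence on which the strategies and the finitely many posteriors converge. The limit beliefs satisfy Bayes' rule on path, and the limit strategy satisfies (E3). The interim payoffs $u_i^\varepsilon(v,t)$ and \eqref{eq:super} converge pointwise and are $1$-Lipschitz in the player's own value, so they converge uniformly. An action that is suboptimal by a fixed margin in the limit is therefore unused for small $\varepsilon$, and so it is unused in the limit. The limit is thus a perfect Bayesian equilibrium that satisfies (E1) and (E3).

It remains to check (E2). If $R\ne N$ maximizes \eqref{eq:super} for some $\varepsilon>0$, then the integral is positive. So $v_0>r$, and $v_0>y_j^\varepsilon$ for each $j\in R$, where $y_j^\varepsilon$ is the lowest point in the support of the posterior about $j$. This point is either $1$ or a value for which $t_j$ is optimal in the perturbed game. By uniform convergence, $\liminf y_j^\varepsilon\ge a_j(t_j)$. So the limit strategy gives $R$ probability zero for almost every $v_0<\max\{r,\ell(R)\}$. Since $b_0=v_0$, this is (E2). \qed

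\subsection{Proof of Proposition \ref{prop:example}}
Let $\sigma(v)=\frac12v+\frac12\int_0^vF(y)\,dy$. Bidder $1$ tips $t_1=\sigma(v_1)/2\le v_1/2$, and the other honest bidders tip zero. Bidder $0$ attributes any off-path tip to value $1$. If $v_0>T$, he censors all bids and bids $v_0$. If $v_0\le T$, he abstains and does one of two things.
\begin{itemize}
\item If $t_2=\dots=t_n=0$, he leaves in bidder $1$. With probability $1/2$ he also leaves in one other bidder, chosen uniformly. He censors the rest.
\item Otherwise, he censors nothing.
\end{itemize}
This strategy satisfies (E1) and (E3), and it earns $(v_0-T)^+$. It is optimal: any $R$ either contains a bidder believed to have value $1$, or has $T_R\le M_R$, so no choice earns more.

Bidder $1$ earns $t(\sigma(v)-t)$ from a tip $t\le1$, and a negative amount from a larger tip. So his tip is optimal. We have $\E v_1=2/3$ and $\E\int_0^{v_1}F=1/6$, so $\P(W)=\E t_1=5/24$.

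Now take $j\ge2$ with value $v$, and put $Q(y)=\E[t_1;v_1\le y]$. His equilibrium payoff is
\[
\frac{\E[t_1(v-v_1)^+]}{2(n-1)}=\frac1{2(n-1)}\int_0^vQ(y)\,dy .
\]
Here $S(1)=2/(n(n+1))$. For large $n$, a tip above $1/2$ earns at most $S(1)-1/4<0$. A tip $t\in(0,1/2]$ earns
\[
\E\big[(t+t_1)\big((v-M_{-j})^+-t\big)\big]=\int_0^vQF^{n-2}\,dy+t\,(S(v)-\E t_1-t)\le\int_0^vQF^{n-2}\,dy .
\]
The ratio $\int_0^vQF^{n-2}\big/\int_0^vQ$ is nondecreasing in $v$, because $F^{n-2}$ is. At $v=1$ it is $O(n^{-2})$, which is below $1/(2(n-1))$ for large $n$. So no deviation is profitable. \qed

\subsection{Proof of Proposition \ref{prop:threshold}}
Part (a) follows from Proposition \ref{prop:bound}, since $\|\Delta\|_2=O(\delta)$.

\emph{Part (b), lower bound.} Suppose $\P(W)\to0$ along a subsequence. By Lemma \ref{lem:outcome}(a) and \eqref{eq:weak}, $mT\to0$ in probability. By Lemma \ref{lem:outcome}(c) and Cauchy--Schwarz, $\Pi\le\E[\Delta;W]+o(\delta)=o(\delta)$.

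Choose $\varepsilon\in(0,1)$ with $\varepsilon<s(1)$ and $\varepsilon\lambda_\infty<\kappa$, and an admissible tip $t=(\varepsilon+o(1))\delta$. Then $m(t+T_{-i})\to\varepsilon\lambda_\infty$ in probability. Lemma \ref{lem:deviation} gives
\[
U_i(v)\ge F_0(\varepsilon\lambda_\infty)\,(s(1)-\varepsilon)\,\delta-o(\delta)\qquad\text{for }v\ge1-\delta .
\]
The expected number of $1$-high bidders tends to one, and $U_i\ge0$ everywhere. So $\liminf\Pi/\delta>0$, a contradiction.

\emph{Part (b), upper bound.} Suppose $\P(W)\to1$ along a subsequence. By Lemma \ref{lem:outcome}(b), $\P(G)\to1$ and $\E F_0(2mT)\to1$. Put $y_0=1/(4L)$. Since $F_0(2y_0)\le1/2$, it follows that $\P(mT\le y_0)\to0$.

Let $T'$ be the total tip of the bidders who are not $K$-high. Given $t_i$, the event $i\in R$ is independent of $v_i$. So \eqref{eq:floor} and \eqref{eq:low} give $m\E[T';G]\le C\lambda\,\P(A_K)^{1/2}$. Put $\varepsilon=(1-e^{-y_0})/4$. Since $1-e^{-mT'}\le mT'\one_G+\one_{G^c}$, we can fix $K$ so that $\E e^{-mT'}\ge e^{-\varepsilon}$ for large $n$.

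Let $\rho\to0$ be the probability that a given bidder is $K$-high, and let $\psi_i=\E[e^{-mt_i}\mid i\text{ not $K$-high}]$. By independence,
\[
e^{-\varepsilon}\le\E e^{-mT'}=\prod_i\big(1-(1-\rho)(1-\psi_i)\big)\le\exp\Big(-(1-\rho)\sum_i(1-\psi_i)\Big).
\]
Hence $\sum_i(1-\psi_i)\le2\varepsilon$, and $\E[e^{-mT}\mid A_K]=\prod_i\psi_i\ge1-2\varepsilon$. Markov's inequality applied to $1-e^{-mT}$ gives $\P(mT>y_0\mid A_K)\le1/2$. So $\liminf\P(mT\le y_0)\ge e^{-K^\beta}/2$, a contradiction.

\emph{Part (c).} Since $1/m=o(\delta)$, there is an admissible tip $t>1/m$ with $t=o(\delta)$. Bidder $0$ never censors a bid with this tip, so $U_i(v)\ge\E(v-\max\{v_0,M_{-i}\})^+-t$. Use this bound for the $K$-high bidders and $U_i\ge0$ for the others. Since $\E(v_0-v_{(2)})^+\le L\,\E(1-v_{(2)})^2=O(\delta^2)$, we get
\[
\Pi\ge\E[\Delta;A_K^c]-\E(v_0-v_{(2)})^+-o(\delta)=\E[\Delta;A_K^c]-o(\delta).
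\]
Lemma \ref{lem:outcome}(c) gives $\Pi\le\E[\Delta;G]+o(\delta)$. So $\E[\Delta;G^c]\le\E[\Delta;A_K]+o(\delta)$ for every $K$, and \eqref{eq:low} yields $\E[\Delta;G^c]=o(\delta)$. For every $\varepsilon>0$, therefore,
\[
\P(G^c)\le\P(\Delta\le\varepsilon\delta)+o(1).
\]
Now $\Delta/\delta$ converges in law to the gap between the first two points of the limiting Poisson process, and this gap is positive almost surely. Hence $\P(G)\to1$. On $G\cap\{v_0<v_{(1)}\}$, which has probability tending to one, the winner is honest and has the highest value.

The two equivalences follow by passing to subsequences along which $\lambda$ converges in $[0,\infty]$. \qed

\end{document}
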